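\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\TT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\pn}{\partial_{\mathbf n}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\title[The Nernst-Planck-Boussinesq system with different diffusivities]{On the three-dimensional Nernst-Planck-Boussinesq system with different diffusivities}
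\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global weak solutions of the three-dimensional Nernst-Planck-Boussinesq system for large data and ions with different diffusivities, on the torus and on bounded domains. It suffices that $(\theta^{1/2}-1)(d^{1/4}-1)<2$, where $\theta$ and $d$ are the ratios of the extreme initial temperatures and of the extreme diffusivities. Arbitrary ratios are allowed if the initial temperature is in $H^1$ and the viscosity or the thermal diffusivity is large. For equal diffusivities the initial temperature need only be integrable and bounded away from zero, whereas for different ones we show that no $L^p$ bound with $p<\infty$ yields the energy estimate. With periodic or insulating boundary conditions, the solutions converge exponentially to the constant state. This requires no restriction on the mean concentrations, and the rate is independent of the data.
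\end{abstract}

\maketitle

\section{Introduction}

Ions dissolved in a fluid are carried by the flow, diffuse, and drift in the electric field that they generate \cite{Rub}. Their mobility depends on the temperature, and both heat and salt change the buoyancy of the fluid. Abdo, Hu and Lin \cite{AHL} introduced the Nernst-Planck-Boussinesq (NPB) system to describe these effects together. Their analysis assumes that all species diffuse at the same rate, which is rarely true of an actual electrolyte. This paper studies the system without that assumption.

\subsection{Nernst-Planck-Boussinesq system}
The concentrations $c_1,\dots,c_N\ge0$, the potential $\Psi$, the velocity $u$ and the absolute temperature $T>0$ obey
\begin{subequations}\label{npb}
\begin{align}
&\pa_tc_i+u\cdot\na c_i=D_i\na\cdot\Big(\na c_i+\frac{z_i}{T}c_i\na\Psi\Big),\\
&-\eps\Delta\Psi=\rho=\sum_{i=1}^Nz_ic_i,\\
&\pa_tu+u\cdot\na u-\nu\Delta u+\na p=b\,\vec k-\rho\na\Psi,\qquad\na\cdot u=0,\\
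&\pa_tT+u\cdot\na T-\kappa\Delta T=0.
\end{align}
\end{subequations}
Here $D_i,\eps,\nu,\kappa>0$, the valences $z_i$ are real and not all zero, and $\vec k$ is the vertical unit vector. The buoyancy is
\[
b=g\alpha_T(T-\bar T)-g\alpha_S\sum_{i=1}^NM_i(c_i-\bar c_i),
\]
where a bar denotes the spatial mean and $g,\alpha_T,\alpha_S,M_i$ are nonnegative constants. To obtain \eqref{npb} from the dimensional system in \cite{AHL}, multiply $c_i$ by $k_BN_A$ and $\Psi$ by $e/k_B$, and rescale $\eps$ and $M_i$.

For constant temperature and no buoyancy, \eqref{npb} is the Nernst-Planck-Navier-Stokes system, whose free energy decreases for all choices of the $D_i$. This leads to global strong solutions in 2D \cite{BFS,CI} and global weak solutions in 3D \cite{FS}. See also \cite{BFPR} for the system without fluid, and \cite{Abdo} for exponential decay in bounded domains.

For variable temperature, global weak solutions on $\TT^3$ were obtained in \cite{AHL} when $D_1=\dots=D_N$ and $T_0\in L^{3+\delta}$. The same paper proves exponential convergence to the constant state when the means $\bar c_i$ are below a threshold proportional to $\nu/\alpha_S^2$. It poses three problems: to allow different diffusivities, to allow boundaries, and to remove the restriction on $\bar c_i$. More recently, Abdo and Lin \cite{AL} treated different diffusivities in a related model on $\TT^2$, with a thermodiffusive flux and without salinity. They proved global well-posedness for regular data with $\|T_0-\bar T_0\|_{L^\infty}$ sufficiently small. We know of no earlier large-data result for \eqref{npb} in 3D with different diffusivities.

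We solve the third problem of \cite{AHL}, and the second for blocking boundary conditions with a Robin or insulating condition on the potential. We solve the first in an explicit range of parameters. The cases that remain open are stated in Section \ref{sec:conclusion}.

\subsection{Main challenges and the strategies}
Let $X_i=\na c_i/\sqrt{c_i}$ and $Y_i=z_i\sqrt{c_i}\na\Psi$. If the entropy of the $i$-th species is added with a weight $a_i$ to the electric and kinetic energies, the resulting dissipation density is
\[
\sum_iD_i(X_i+T^{-1}Y_i)\cdot(a_iX_i+Y_i).
\]
This form is indefinite unless $a_i=T$, which is impossible for a variable temperature. However, up to a boundary term,
\[
\int\sum_iX_i\cdot Y_i\,dx=\int\na\rho\cdot\na\Psi\,dx=\eps^{-1}\|\rho\|_{L^2}^2\ge0 .
\]
This sign is familiar from the isothermal theory \cite{BFPR}. It allows us to subtract $\lambda X_i\cdot Y_i$ from every summand, with one common $\lambda>0$. The new summand is positive definite exactly when $\sqrt\lambda$, $\sqrt{D_i}$ and $\sqrt{a_iD_i/T}$ are the sides of a nondegenerate triangle. Optimizing over $\lambda$ and the $a_i$ gives our main condition. Only the range of $T$ enters, and the maximum principle controls this range.

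A second argument uses the weights $1/D_i$, as in the two-species estimates of \cite{CIL}. The entropy production is then $\int\rho\na(1/T)\cdot\na\Psi\,dx$ plus a term of good sign. We bound it by the viscous dissipation through an $L^4$ estimate for $\na T$.

The third ingredient is Nash's smoothing estimate \cite{Nash}, whose constant does not depend on a divergence-free drift. It handles temperatures in $L^1$. It also makes $T$ uniformly close to its mean at large times. The entropy can then be given an arbitrarily large weight, which absorbs the salinity term whatever the size of $\bar c_i$.

These arguments need an approximation that leaves the Poisson equation intact. We therefore truncate the mobility, in the spirit of the entropy-preserving schemes of \cite{BFPR,JJZ}.

\subsection{Organization of the paper}
Section \ref{sec:main} states the results. Section \ref{sec:reg} introduces the regularized system and proves the uniform estimates, and Section \ref{sec:existence} passes to the limit. Section \ref{sec:longtime} treats the long-time dynamics. Section \ref{sec:unbounded} shows what fails for unbounded temperatures, and Section \ref{sec:conclusion} lists open questions. The regularized system is solved in Appendix \ref{sec:app}.

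\section{Main Results}\label{sec:main}

\subsection{Notations}
The domain $\Om$ is either $\TT^3=\mathbb R^3/\mathbb Z^3$ or a bounded connected open subset of $\mathbb R^3$ with smooth boundary. In the latter case we impose
\begin{equation}\label{bc}
u=0,\qquad\pn T=0,\qquad\pn c_i+\frac{z_i}Tc_i\pn\Psi=0,\qquad\eps\pn\Psi+\tau\Psi=\xi\qquad\text{on }\pa\Om .
\end{equation}
Here either $\tau>0$ is a constant and $\xi\in C^\infty(\pa\Om)$ (the \emph{Robin} case), or $\tau=0$ and $\xi=0$ (the \emph{insulating} case). On the torus we set $\tau=0$ and omit all boundary terms. The Poisson equation means
\begin{equation}\label{poisson}
\eps\int_\Om\na\Psi\cdot\na\phi\,dx+\int_{\pa\Om}(\tau\Psi-\xi)\phi\,dS=\int_\Om\rho\phi\,dx\qquad\text{for all }\phi\in C^\infty(\overline\Om).
\end{equation}
When $\tau=0$ we normalize $\bar\Psi=0$. In that case \eqref{poisson} includes the compatibility condition $\sum_iz_i\bar c_i=0$.

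We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. We abbreviate $L^q(0,\cT;X)$ to $L^qX$. The spaces $H$ and $V$ are the $L^2$ and $H^1$ closures of the smooth divergence-free fields with compact support (with zero mean on $\TT^3$), and $A$ is the Stokes operator. Set
\[
T_-=\operatorname*{ess\,inf}T_0,\qquad T_+=\operatorname*{ess\,sup}T_0\le\infty,\qquad d=\max\{D_i/D_j:\ z_iz_j\ne0\},
\]
and let $D_{\min}$, $D_{\max}$ be the extreme diffusivities among all species. The initial data always satisfy
\begin{equation}\label{data}
c_i(0)\ge0,\quad\bar c_i>0,\quad c_i(0)\log c_i(0)\in L^1,\quad\Psi_0\in H^1,\quad u_0\in H,\quad T_0\in L^1,\quad T_->0,
\end{equation}
where $\Psi_0$ solves \eqref{poisson} with $\rho=\sum_iz_ic_i(0)$.

A \emph{finite-energy weak solution} on $[0,\cT]$ is a triple $(c_i,u,T)$, with potential given by \eqref{poisson}, such that $c_i\ge0$, $T\ge T_-$,
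\begin{equation}\label{class}
\begin{gathered}
u\in L^\infty H\cap L^2V,\qquad\Psi\in L^\infty H^1\cap L^2H^2,\qquad T\in L^\infty L^1\cap L^1L^2,\\
c_i\log c_i\in L^\infty L^1,\qquad\sqrt{c_i}\in L^2H^1,\qquad z_i\sqrt{c_i/T}\,\na\Psi\in L^2L^2,
\end{gathered}
\end{equation}
and
\begin{align}
&\int_0^\cT\Big(-\langle c_i,\pa_t\phi\rangle-\langle c_iu,\na\phi\rangle+D_i\Big\langle\na c_i+\frac{z_i}Tc_i\na\Psi,\na\phi\Big\rangle\Big)dt=\langle c_i(0),\phi(0)\rangle,\label{weak-c}\\
&\int_0^\cT\Big(-\langle u,\pa_t\varphi\rangle-\langle u\cdot\na\varphi,u\rangle+\nu\langle\na u,\na\varphi\rangle-\langle b\vec k-\rho\na\Psi,\varphi\rangle\Big)dt=\langle u_0,\varphi(0)\rangle,\label{weak-u}\\
&\int_0^\cT\Big(-\langle T,\pa_t\psi\rangle-\langle Tu,\na\psi\rangle-\kappa\langle T,\Delta\psi\rangle\Big)dt=\langle T_0,\psi(0)\rangle.\label{weak-T}
\end{align}
The test functions are all $\phi,\psi\in C_c^\infty([0,\cT)\times\overline\Om)$ with $\pn\psi=0$, and all divergence-free $\varphi\in C_c^\infty([0,\cT)\times\Om)$. A solution is \emph{global} if this holds for every $\cT$. By interpolation, \eqref{class} implies the regularity $c_i\in L^\infty L^1\cap L^2L^{3/2}\cap L^{4/3}W^{1,6/5}$ obtained in \cite{AHL}.

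\subsection{Main results}

\begin{thm}\label{thm:existence}
Assume \eqref{data} and one of the following conditions.
\begin{itemize}
\item[(H1)] $d=1$.
\item[(H2)] $T_+<\infty$ and
\[
\Big(\sqrt{T_+/T_-}-1\Big)\big(d^{1/4}-1\big)<2 .
\]
\item[(H3)] $T_+<\infty$, $T_0\in H^1$ and $\nu\kappa^2\ge C_*$, where $C_*$ is a constant depending only on $\Om$, $\eps$, $T_\pm$, the $z_i$ and the $D_i$.
\end{itemize}
Then \eqref{npb} has a global finite-energy weak solution, in the periodic, insulating and Robin cases. It satisfies $T_-\le T\le T_+$. If $T_0\in L^p$ with $p\ge2$, then also $T\in L^\infty L^p\cap L^2H^1$.
\end{thm}

\begin{rem}
No condition restricts the size of $u_0$ or $c_i(0)$. Case (H1) contains \cite[Theorem 2.1]{AHL} and lowers its assumption $T_0\in L^{3+\delta}$ to $T_0\in L^1$. Condition (H2) allows $T_+/T_-\le12$ when $d=10$. For temperatures between $273$\,K and $373$\,K it allows all $d\le2\cdot10^4$.
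\end{rem}

To state the decay, let $\mu_A$ be the first eigenvalue of $A$, and let $\mu_N$ be the first nonzero eigenvalue of the periodic or Neumann Laplacian. Let $\mu_L$ be the best constant in the logarithmic Sobolev inequality
\begin{equation}\label{lsi}
2\mu_L\int_\Om c\log\frac c{\bar c}\,dx\le4\|\na\sqrt c\|_2^2,\qquad c\ge0 .
\end{equation}
One has $0<\mu_L\le\mu_N$, and $\mu_A=\mu_N=\mu_L=4\pi^2$ on $\TT^3$; see \cite{BGL,Wei}.

\begin{thm}\label{thm:longtime}
In the periodic and insulating cases, let $(c_i,u,T)$ be the solution constructed in Theorem \ref{thm:existence}. For every
\[
0<\gamma<\gamma_*:=\min\{\nu\mu_A,\ \kappa\mu_N,\ D_{\min}\mu_L\}
\]
there is a constant $C$ such that, for a.e. $t\ge1$,
\[
\|u(t)\|_2+\|\na\Psi(t)\|_2+\|T(t)-\bar T\|_\infty+\sum_i\|c_i(t)-\bar c_i\|_1+\sum_i\Big(\int_\Om c_i(t)\log\frac{c_i(t)}{\bar c_i}\,dx\Big)^{1/2}\le Ce^{-\gamma t}.
\]
No condition is imposed on the size of $\bar c_i$ or $\alpha_S$.
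\end{thm}

\begin{rem}
On $\TT^3$ with $D_i\equiv D$, the threshold $\gamma_*=4\pi^2\min\{\nu,\kappa,D\}$ cannot be raised. Indeed, let $w=\frac12\sin2\pi x_3$ and $\sum_iz_i\bar c_i=0$. Then
\[
u=(e^{-4\pi^2\nu t}w,0,0),\qquad T=\bar T(1+e^{-4\pi^2\kappa t}w),\qquad c_i=\bar c_i(1+e^{-4\pi^2Dt}w),\qquad\Psi=0
\]
solve \eqref{npb}, because $b\vec k$ is a gradient.
\end{rem}

The last theorem explains why $T_0$ is assumed bounded as soon as $d>1$.

\begin{thm}\label{thm:unbounded}
Let $\Om$ be the unit ball, in the insulating case, with $N=2$, $z_1=-z_2=1$, $D_1\ne D_2$ and $\alpha_T=\alpha_S=0$. Put $\ell(r)=\log(e/r)$ and
\[
c_1(0)=c_2(0)=\frac1{2\pi|x|^3\ell(|x|)^3},\qquad u_0=0,\qquad T_0=\ell(|x|)^5 .
\]
These data satisfy \eqref{data}, and $T_0\in H^1\cap L^p$ for every $p<\infty$. For any $\nu,\kappa,\eps,\cT>0$ there is no finite-energy weak solution on $[0,\cT]$ with $u\equiv0$. In particular, there is no rotation-invariant one.
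\end{thm}

\section{Regularization Scheme}\label{sec:reg}

\subsection{Two preliminary lemmas}
The first lemma collects temperature estimates. Part (i) is Nash's argument \cite{Nash}.

\begin{lem}\label{lem:T}
Let $v\in C([0,\cT];C^1(\overline\Om))$ be divergence-free and vanish on $\pa\Om$. Let $T$ solve $\pa_tT+v\cdot\na T=\kappa\Delta T$, $\pn T=0$, with smooth compatible data. Then $\bar T$ is constant, $\min T(0)\le T\le\max T(0)$, and all $L^p$ norms of $T$ are nonincreasing. Moreover:
\begin{itemize}
\item[(i)] With $C=C(\Om,\kappa)$ and $1\le p\le\infty$,
\begin{align}
\|T(t)-\bar T\|_p&\le Ct^{-\frac32(1-\frac1p)}\|T(0)-\bar T\|_1\qquad(t>0),\label{nash}\\
\|T(t)-\bar T\|_\infty&\le Ce^{-\kappa\mu_Nt}\|T(0)-\bar T\|_1\qquad(t\ge1).\label{Tdecay}
\end{align}
\item[(ii)] If $\omega\ge\max T(0)-\min T(0)$, then
\begin{equation}\label{L4}
\int_0^t\|\na T\|_4^4\,ds\le C_\Om\Big(\frac{\omega^2}\kappa\|\na T(0)\|_2^2+\frac{\omega^4}{\kappa^2}\int_0^t\|\na v\|_2^2\,ds\Big).
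\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
The first assertions are standard. Put $w=T-\bar T$. Then $\|w\|_1$ is nonincreasing and $\frac d{dt}\|w\|_2^2=-2\kappa\|\na w\|_2^2$. Nash's inequality $\|w\|_2^{10/3}\le C\|\na w\|_2^2\|w\|_1^{4/3}$ for mean-free functions gives
\[
\|w(t)\|_2\le C(t-s)^{-3/4}\|w(s)\|_1 .
\]
The adjoint equation has the same form, so by duality $\|w(t)\|_\infty\le C(t-s)^{-3/4}\|w(s)\|_2$. Composing and interpolating yields \eqref{nash}. For \eqref{Tdecay}, use these two bounds on $[0,\frac12]$ and $[t-\frac12,t]$, and the Poincar\'e inequality in between.

For (ii), test the equation with $-\Delta T$ to get
\[
\frac12\frac d{dt}\|\na T\|_2^2+\kappa\|\Delta T\|_2^2=-\int_\Om\na v:(\na T\otimes\na T)\,dx\le\|\na v\|_2\|\na T\|_4^2 .
\]
The Gagliardo-Nirenberg inequality and elliptic regularity give $\|\na T\|_4^2\le C\|w\|_\infty\|w\|_{H^2}\le C\omega\|\Delta T\|_2$. Young's inequality and integration in time finish the proof.
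\end{proof}

The second lemma is the source of condition (H2).

\begin{lem}\label{lem:form}
Assume {\rm(H1)} or {\rm(H2)}. There are positive constants $\lambda,\sigma,a_1,\dots,a_N$ such that
\begin{equation}\label{form}
Q_i(\beta;X,Y):=D_i(X+\beta Y)\cdot(a_iX+Y)-\lambda X\cdot Y\ge\sigma\big(|X|^2+\beta|Y|^2\big)
\end{equation}
for all $i$, all $\beta>0$ with $T_-\le1/\beta\le T_+$, and all $X,Y\in\mathbb R^3$, where $Y=0$ if $z_i=0$.
\end{lem}

\begin{proof}
If $z_i=0$, take $a_i=1$. For the charged species we expand
\[
Q_i=a_iD_i|X|^2+(a_iD_i\beta+D_i-\lambda)X\cdot Y+D_i\beta|Y|^2 .
\]
Under (H1), let $\lambda$ be their common diffusivity and let $a_i=T_-$. Since $a_i\beta\le1$, Young's inequality gives $Q_i\ge\frac\lambda2(T_-|X|^2+\beta|Y|^2)$.

Under (H2), put $s=\sqrt{a_iD_i\beta}$. The discriminant of $Q_i$ is
\[
(s^2+D_i-\lambda)^2-4s^2D_i=\big((s+\sqrt{D_i})^2-\lambda\big)\big((s-\sqrt{D_i})^2-\lambda\big).
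\]
Hence $Q_i$ is positive definite if and only if
\begin{equation}\label{triangle}
|\sqrt\lambda-\sqrt{D_i}|<\sqrt{a_iD_i\beta}<\sqrt\lambda+\sqrt{D_i}.
\end{equation}
Let $\lambda$ be the geometric mean of the smallest and largest diffusivities of charged species. Then
\[
\frac{|\sqrt\lambda-\sqrt{D_i}|}{\sqrt\lambda+\sqrt{D_i}}\le\frac{d^{1/4}-1}{d^{1/4}+1}<\sqrt{\frac{T_-}{T_+}},
\]
the last inequality being a restatement of (H2). Choose $a_i$ so that $\sqrt{a_iD_i/T_-}$ is slightly smaller than $\sqrt\lambda+\sqrt{D_i}$. Then \eqref{triangle} holds for all $\beta\in[1/T_+,1/T_-]$, and compactness provides $\sigma$.
\end{proof}

\subsection{The regularized NPB system}
Let $V_n$ be the span of the first $n$ eigenfunctions of $A$, and let $P_n$ be the orthogonal projection onto $V_n$. Using the periodic or Neumann heat semigroup, set
\[
c_i^n(0)=e^{\Delta/n}c_i(0),\qquad T_0^n=e^{\Delta/n}T_0,\qquad u_0^n=P_nu_0 .
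\]
The means are unchanged, $c_i^n(0)\ge0$, and $T_-\le T_0^n\le T_+$.

Consider the temperature equation with datum $T_0^n$ on a time interval of length at most $n$, with a continuous $V_n$-valued drift satisfying $\|v(t)\|_2\le n$. Such drifts are uniformly bounded. By the $L^p$ theory of parabolic equations \cite{LSU}, there is $K_n$ such that $|\na T|\le K_n$ for all of them. We fix $\eta=\eta_n>0$ with
\begin{equation}\label{eta}
\eta\le\frac1n,\qquad\eta K_n^4\le1,\qquad\eta\sum_i\|c_i^n(0)\|_2^2\le1,
\end{equation}
and put $f(s)=s_+/(1+\eta s_+)$. The regularized system is
\begin{equation}\label{reg}
\begin{aligned}
&\pa_tc_i+u\cdot\na c_i=D_i\na\cdot\Big(\na c_i+\frac{z_i}Tf(c_i)\na\Psi\Big),\qquad-\eps\Delta\Psi=\rho=\sum_iz_ic_i,\\
&\pa_tu+P_n(u\cdot\na u)+\nu Au=P_n(b\vec k-\rho\na\Psi),\qquad u(t)\in V_n,\\
&\pa_tT+u\cdot\na T=\kappa\Delta T .
\end{aligned}
\end{equation}
The boundary conditions are \eqref{bc}, with $f(c_i)$ in the drift part of the flux.

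\begin{prop}\label{prop:approx}
System \eqref{reg} has a solution on $[0,n]$ with
\[
0\le c_i\in L^2(0,n;H^1)\cap H^1(0,n;(H^1)'),\qquad u\in C^1([0,n];V_n),
\]
and with $T$ a strong solution having bounded gradient. The means $\bar c_i$ are conserved.
\end{prop}

The proof is in Appendix \ref{sec:app}. For this solution we write
\[
\beta=\frac1T,\qquad X_i=\frac{\na c_i}{\sqrt{f(c_i)}},\qquad Y_i=z_i\sqrt{f(c_i)}\,\na\Psi,
\]
with $X_i=0$ where $c_i=0$. The energies and dissipations are
\begin{gather*}
E_i=\int_\Om\Big(c_i\log\frac{c_i}{\bar c_i}+\frac\eta2(c_i-\bar c_i)^2\Big)dx\ge0,\qquad\cH=\sum_i\frac{E_i}{D_i},\\
\cK=\frac12\|u\|_2^2+\frac\eps2\|\na\Psi\|_2^2+\frac\tau2\int_{\pa\Om}\Psi^2dS,\qquad\cF=\sum_i\|X_i\|_2^2,\qquad\cG=\sum_i\|\sqrt\beta\,Y_i\|_2^2 .
\end{gather*}
Since $1/f(s)=1/s+\eta$ for $s>0$, and $\na c_i=0$ a.e. on $\{c_i=0\}$, we have
\begin{equation}\label{XY}
|X_i|^2=4|\na\sqrt{c_i}|^2+\eta|\na c_i|^2,\qquad\sum_iX_i\cdot Y_i=\na\rho\cdot\na\Psi .
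\end{equation}

\begin{lem}\label{lem:identities}
For a.e. $t\in(0,n)$,
\begin{align}
&\frac{dE_i}{dt}+D_i\int_\Om(X_i+\beta Y_i)\cdot X_i\,dx=0,\label{id-E}\\
&\frac{d\cK}{dt}+\nu\|\na u\|_2^2+\sum_iD_i\int_\Om(X_i+\beta Y_i)\cdot Y_i\,dx=\int_\Om bu_3\,dx .\label{id-K}
\end{align}
For every Lipschitz function $w$,
\begin{equation}\label{id-w}
\int_\Om w\na\rho\cdot\na\Psi\,dx=\frac1\eps\int_\Om w\rho^2dx-\int_\Om\rho\na w\cdot\na\Psi\,dx+\frac1\eps\int_{\pa\Om}w\rho(\xi-\tau\Psi)\,dS .
\end{equation}
\end{lem}

\begin{proof}
Test the $i$-th equation with $\log(c_i+\delta)+\eta c_i$ and integrate in time. The advection term vanishes. The gradient of the test function is $m_\delta\na c_i$, where $m_\delta=(c_i+\delta)^{-1}+\eta$ increases to $1/f(c_i)$ as $\delta\downarrow0$. We pass to the limit by monotone convergence in the diffusion term, and by dominated convergence in the drift term, where $f(c_i)m_\delta\le1$. Together with conservation of mass, this gives \eqref{id-E}.

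Next, $\pa_t\rho\in L^2(0,n;(H^1)')$. By \eqref{poisson}, the electric part of $\cK$ therefore has derivative $\langle\pa_t\rho,\Psi\rangle$. Testing the $i$-th equation with $z_i\Psi$ and summing, we get
\[
\langle\pa_t\rho,\Psi\rangle=\int_\Om\rho u\cdot\na\Psi\,dx-\sum_iD_i\int_\Om(X_i+\beta Y_i)\cdot Y_i\,dx .
\]
The first integral cancels the work of the electric force in the kinetic energy balance, which proves \eqref{id-K}. Finally, \eqref{id-w} is \eqref{poisson} with $\phi=w\rho\in H^1$.
\end{proof}

We record two consequences. Dividing \eqref{id-E} by $D_i$ and summing gives
\begin{equation}\label{id-H}
\frac{d\cH}{dt}+\cF+\int_\Om\beta\na\rho\cdot\na\Psi\,dx=0 .
\end{equation}
Using $|X_i\cdot Y_i|\le\frac12\beta|Y_i|^2+\frac12T|X_i|^2$ in \eqref{id-K} gives
\begin{equation}\label{ineq-K}
\frac{d\cK}{dt}+\nu\|\na u\|_2^2+\frac{D_{\min}}2\cG\le\frac{D_{\max}}2\|T\|_\infty\cF+\int_\Om bu_3\,dx .
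\end{equation}

From now on, constants may depend on the data and the parameters unless we say otherwise, but never on $n$.

\begin{prop}\label{prop:uniform}
Under the assumptions of Theorem \ref{thm:existence}, for all large $n$ and all $t\in[0,n]$,
\begin{equation}\label{uniform}
\cK(t)+\sum_iE_i(t)+\int_0^t\big(\|\na u\|_2^2+\|\rho\|_2^2+\cF+\cG\big)ds\le C(1+t).
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1. Bounds of the initial energies.} Jensen's inequality for the heat kernel and \eqref{eta} give
\[
E_i(0)\le\int_\Om c_i(0)\log\frac{c_i(0)}{\bar c_i}\,dx+\frac12 .
\]
Let $\rho_0=\sum_iz_ic_i(0)$. By \eqref{poisson} for $\Psi_0$ and the contractivity of $e^{\Delta/n}$ on $H^1$,
\[
|\langle\rho^n(0),\phi\rangle|=|\langle\rho_0,e^{\Delta/n}\phi\rangle|\le C\|\phi\|_{H^1}.
\]
Thus $\Psi^n(0)$ is bounded in $H^1$, and $\cK(0)\le C$.

\step{Step 2. Bounds of the buoyancy and boundary terms.} Since $f(c_i)\le c_i$ and mass is conserved, the Poincar\'e-Sobolev inequality gives
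\begin{equation}\label{W11}
\|c_i-\bar c_i\|_{3/2}\le C\|\na c_i\|_1\le C\|c_i\|_1^{1/2}\|X_i\|_2\le C\cF^{1/2}.
\end{equation}
Interpolating with the $L^1$ bound, we find $\|c_i-\bar c_i\|_{6/5}\le C\cF^{1/4}$. By \eqref{nash}, $\|T-\bar T\|_{6/5}\le Ct^{-1/4}$. As $\|u\|_6\le C\|\na u\|_2$, for every $\delta>0$ we obtain
\begin{equation}\label{buoy}
\Big|\int_\Om bu_3\,dx\Big|\le C(t^{-1/4}+\cF^{1/4})\|\na u\|_2\le\delta\big(\|\na u\|_2^2+\cF\big)+C_\delta(1+t^{-1/2}).
\end{equation}

Let $\cB=\int_{\pa\Om}|\rho||\xi-\tau\Psi|\,dS$, which vanishes except in the Robin case. In that case the solution operator of the homogeneous Robin problem maps $L^2$ into $H^2\subset L^\infty$. By duality it maps $L^1$ into $L^2$. Hence $\|\Psi\|_2\le C$ and $\|\Psi\|_{H^2}\le C(1+\|\rho\|_2)$, so that
\[
\|\Psi\|_\infty\le C\|\Psi\|_2^{1/4}\|\Psi\|_{H^2}^{3/4}\le C(1+\|\rho\|_2^{3/4}).
\]
The trace inequality in $W^{1,1}$ and \eqref{W11} now yield
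\begin{equation}\label{bdry}
\cB\le C(1+\cF^{1/2})(1+\|\rho\|_2^{3/4})\le\delta\big(\cF+\|\rho\|_2^2\big)+C_\delta .
\end{equation}

\step{Step 3. The cases (H1) and (H2).} Take $\lambda,\sigma,a_i$ from Lemma \ref{lem:form}. By \eqref{id-E}, \eqref{id-K} and \eqref{XY},
\[
\frac d{dt}\Big(\cK+\sum_ia_iE_i\Big)+\nu\|\na u\|_2^2+\sum_i\int_\Om Q_i(\beta;X_i,Y_i)\,dx+\lambda\int_\Om\na\rho\cdot\na\Psi\,dx=\int_\Om bu_3\,dx .
\]
The maximum principle allows us to apply \eqref{form} pointwise. Using also \eqref{id-w} with $w=1$, we get
\[
\frac d{dt}\Big(\cK+\sum_ia_iE_i\Big)+\nu\|\na u\|_2^2+\sigma(\cF+\cG)+\frac\lambda\eps\|\rho\|_2^2\le\frac\lambda\eps\cB+\int_\Om bu_3\,dx .
\]
We absorb the right-hand side by \eqref{buoy} and \eqref{bdry} with $\delta$ small. Integration in time gives \eqref{uniform}.

\step{Step 4. The case (H3).} Let $n>\|u_0\|_2$, and let $t_n\le n$ be the largest time such that $\|u\|_2\le n$ on $[0,t_n]$. On this interval $|\na T|\le K_n$.

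Put $\Lambda=D_{\max}T_+$. Add $\Lambda$ times \eqref{id-H} to \eqref{ineq-K}, and use \eqref{id-w} with $w=\beta$. This gives
\begin{equation}\label{H3a}
\frac d{dt}(\cK+\Lambda\cH)+\nu\|\na u\|_2^2+\sigma_1\big(\cF+\cG+\|\rho\|_2^2\big)\le\Lambda\int_\Om\rho\na\beta\cdot\na\Psi\,dx+C\cB+\int_\Om bu_3\,dx,
\end{equation}
where $\sigma_1=\min\{\Lambda/2,\ D_{\min}/2,\ D_{\max}/\eps\}$.

Let $c=\sum_ic_i$. Since $c_i=(1+\eta c_i)f(c_i)$, we have
\[
|\rho||\na\Psi|^2\le C(1+\eta c)\sum_i\beta|Y_i|^2 .
\]
Also $|\na\beta|\le T_-^{-2}|\na T|$. Two applications of Young's inequality give the pointwise bound
\begin{align*}
\Lambda|\rho||\na\beta||\na\Psi|&\le\frac{\sigma_1}2\sum_i\beta|Y_i|^2+C|\rho|(1+\eta c)|\na T|^2\\
&\le\frac{\sigma_1}2\Big(\sum_i\beta|Y_i|^2+\rho^2\Big)+C_1(1+\eta^2c^2)|\na T|^4 .
\end{align*}
The constant $C_1$ depends only on $\eps$, $T_\pm$, the $z_i$ and the $D_i$. By \eqref{eta}, $\eta^2c^2|\na T|^4\le\eta c^2$. Interpolation between $L^1$ and $H^1$, together with \eqref{XY}, gives
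\[
\eta\|c_i\|_2^2\le\delta\eta\|\na c_i\|_2^2+C_\delta\le\delta\cF+C_\delta .
\]
Insert these bounds, \eqref{buoy} and \eqref{bdry} into \eqref{H3a}, with $\delta$ small. For $t\le t_n$ we obtain
\[
(\cK+\Lambda\cH)(t)+\int_0^t\Big(\frac{3\nu}4\|\na u\|_2^2+\frac{\sigma_1}4\big(\cF+\cG+\|\rho\|_2^2\big)\Big)ds\le C(1+t)+C_1\int_0^t\|\na T\|_4^4\,ds .
\]
Now use \eqref{L4} with $\omega=T_+-T_-$, noting that $\|\na T_0^n\|_2\le\|\na T_0\|_2$. If
\[
\nu\kappa^2\ge C_*:=2C_1C_\Om(T_+-T_-)^4,
\]
the last term is at most $C+\frac\nu2\int_0^t\|\na u\|_2^2\,ds$. This proves \eqref{uniform} on $[0,t_n]$. In particular $\|u(t_n)\|_2^2\le C(1+n)<n^2$ for large $n$, which forces $t_n=n$.
\end{proof}

\section{Existence of Global Weak Solutions}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
We restore the index $n$ and fix $\cT>0$. Subsequences are extracted without relabeling, and a diagonal argument handles all $\cT$ at once. We use the Aubin-Lions lemma in the form given in \cite{Simon}. Only \eqref{uniform} and Lemma \ref{lem:T} enter the argument.

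\step{Step 1. Convergence of the concentrations and potentials.} By \eqref{uniform} and \eqref{XY}, $\sqrt{c_i^n}$ is bounded in $L^\infty L^2\cap L^2H^1$, hence in $L^4L^3$. Writing $\na c_i^n=2\sqrt{c_i^n}\na\sqrt{c_i^n}$, we see that $c_i^n$ is bounded in
\[
L^\infty L^1\cap L^2L^{3/2}\cap L^{4/3}W^{1,6/5}.
\]
The velocities are bounded in $L^\infty H\cap L^2V$, so $c_i^nu^n$ is bounded in $L^1L^1$. The electromigration flux factors as
\begin{equation}\label{factor}
z_i\beta^nf(c_i^n)\na\Psi^n=\sqrt{\beta^nf(c_i^n)}\,\cdot\sqrt{\beta^n}\,Y_i^n,
\end{equation}
and is bounded in $L^2L^1$ because $\beta^n\le1/T_-$. Thus $\pa_tc_i^n$ is bounded in $L^1(H^3)'$.

Since $W^{1,6/5}$ embeds compactly in $L^{3/2}$, we obtain
\[
c_i^n\to c_i\ \text{ in }L^{4/3}L^{3/2}\text{ and a.e.},\qquad\na c_i^n\rightharpoonup\na c_i\ \text{ in }L^{4/3}L^{6/5}.
\]
As $L^{3/2}\subset(H^1)'$, the potentials converge in $L^{4/3}H^1$ to the solution $\Psi$ of \eqref{poisson}. They are bounded in $L^\infty H^1$, so the convergence holds in $L^2H^1$, and we may assume $\na\Psi^n\to\na\Psi$ a.e. Finally $\rho^n\rightharpoonup\rho$ in $L^2L^2$. Elliptic regularity then gives $\Psi\in L^2H^2$.

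\step{Step 2. Convergence of the velocities and temperatures.} The force $b^n\vec k-\rho^n\na\Psi^n$ is bounded in $L^2L^1$. Since $\mathcal D(A)\subset L^\infty$ and $P_n$ is a contraction on $\mathcal D(A)$, the derivative $\pa_tu^n$ is bounded in $L^{4/3}\mathcal D(A)'$. Hence $u^n\to u$ strongly in $L^2H$, weakly in $L^2V\cap L^4L^3$, and weakly-$*$ in $L^\infty H$.

For each $s>0$, \eqref{nash} bounds $T^n$ in $L^\infty((s,\cT)\times\Om)$. The equation then bounds $T^n$ in $L^2(s,\cT;H^1)$ and $\pa_tT^n$ in $L^2(s,\cT;(H^1)')$. So $T^n\to T$ a.e. and in $L^2((s,\cT)\times\Om)$ for every $s>0$. By \eqref{nash}, $\|T^n(t)\|_2\le C(1+t^{-3/4})$, which is integrable at $t=0$. Therefore $T^n\to T$ in $L^1L^2$.

\step{Step 3. Convergence of the electromigration term.} Since $\eta_n\to0$, the first factor in \eqref{factor} converges a.e. to $\sqrt{c_i/T}$. Its square is at most $c_i^n/T_-$, which converges in $L^1L^1$. The first factor therefore converges strongly in $L^2L^2$.

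The second factor is bounded in $L^2L^2$ by \eqref{uniform}, and converges a.e. to $z_i\sqrt{c_i/T}\,\na\Psi$. It therefore converges weakly in $L^2L^2$. The product converges weakly in $L^1L^1$ to $z_iT^{-1}c_i\na\Psi$.

\step{Step 4. Convergence of the remaining terms.} Each of $c_i^nu^n$, $T^nu^n$, $u^n\otimes u^n$ and $\rho^n\na\Psi^n$ is a product of a strongly and a weakly convergent factor in dual spaces. The linear terms converge by Steps 1 and 2. The initial data converge in $L^1$, and $u_0^n\to u_0$ in $H$. This proves \eqref{weak-c} and \eqref{weak-T}.

For \eqref{weak-u}, test with $P_n\varphi$, which converges to $\varphi$ in $\mathcal D(A)$ uniformly in time. On $\TT^3$ the spatial mean of $\varphi$ plays no role, because $u$, $b$ and $\rho\na\Psi$ have mean zero.

The bounds in \eqref{class} follow from \eqref{uniform} by weak lower semicontinuity and Fatou's lemma. The remaining assertions about $T$ follow from Lemma \ref{lem:T} and the $L^2$ energy identity for $T^n$.
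\end{proof}

\section{Long-time Dynamics}\label{sec:longtime}

\begin{proof}[Proof of Theorem \ref{thm:longtime}]
We work with the solutions of \eqref{reg}, and drop the index $n$. Now $\tau=0$ and there are no boundary terms. Write $\gamma=(1-s)\gamma_*$ with $s\in(0,1)$, and let $\beta_0=1/\bar T$. By \eqref{Tdecay},
\[
\zeta(t):=\|\beta(t)-\beta_0\|_\infty\le T_-^{-2}\|T(t)-\bar T\|_\infty\le Ce^{-\kappa\mu_Nt},\qquad t\ge1 .
\]
Fix $t_1\ge1$, independent of $n$, such that $T\le2\bar T$ for $t\ge t_1$.

\step{Step 1. Evolution of the entropy and the energy.} In \eqref{id-H} write $\beta=\beta_0+(\beta-\beta_0)$. By \eqref{XY} and \eqref{id-w}, for $t\ge t_1$,
\begin{equation}\label{LT1}
\frac{d\cH}{dt}+\cF+\frac{\beta_0}\eps\|\rho\|_2^2\le\zeta(t)\,(2\bar T\cF\cG)^{1/2}.
\end{equation}
By \eqref{W11} and \eqref{Tdecay},
\[
\Big|\int_\Om bu_3\,dx\Big|\le C\big(e^{-\kappa\mu_Nt}+\cF^{1/2}\big)\|\na u\|_2 .
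\]
Hence \eqref{ineq-K} gives
\begin{equation}\label{LT2}
\frac{d\cK}{dt}+(1-s)\nu\|\na u\|_2^2+\frac{D_{\min}}2\cG\le C_2\cF+C_2e^{-2\kappa\mu_Nt}.
\end{equation}
The constant $C_2$ depends on $s$, $\alpha_S$ and the $\bar c_i$, and may be arbitrarily large.

\step{Step 2. Choice of the weight.} First choose
\[
\Lambda\ge\max\Big\{\frac{2C_2}s,\ \frac{\gamma}{\beta_0\mu_N}\Big\}.
\]
Then choose $t_2\ge t_1$, independent of $n$, such that $\Lambda\bar T\zeta(t)^2/D_{\min}\le s/2$ for $t\ge t_2$. For such $t$, Young's inequality gives
\[
\Lambda\zeta(2\bar T\cF\cG)^{1/2}\le\frac{D_{\min}}2\cG+\frac{\Lambda^2\bar T\zeta^2}{D_{\min}}\cF\le\frac{D_{\min}}2\cG+\frac{s\Lambda}2\cF .
\]
Adding $\Lambda$ times \eqref{LT1} to \eqref{LT2}, we arrive at
\begin{equation}\label{LT3}
\frac d{dt}(\cK+\Lambda\cH)+(1-s)\big(\nu\|\na u\|_2^2+\Lambda\cF\big)+\frac{\Lambda\beta_0}\eps\|\rho\|_2^2\le C_2e^{-2\kappa\mu_Nt}.
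\end{equation}

\step{Step 3. Exponential decay.} By \eqref{XY}, \eqref{lsi} and the Poincar\'e inequality, $\|X_i\|_2^2\ge2\mu_LE_i$. Thus $\cF\ge2\mu_LD_{\min}\cH$. Moreover
\[
\|\na u\|_2^2\ge\mu_A\|u\|_2^2,\qquad\|\rho\|_2^2\ge\eps^2\mu_N\|\na\Psi\|_2^2 .
\]
The dissipation in \eqref{LT3} is therefore at least $2\gamma(\cK+\Lambda\cH)$. Proposition \ref{prop:uniform} bounds $\cK+\Lambda\cH$ on $[0,t_2]$. Since $\gamma<\kappa\mu_N$, Gr\"onwall's inequality yields
\[
(\cK+\Lambda\cH)(t)\le Ce^{-2\gamma t},\qquad0\le t\le n .
\]
For a.e. $t$, the functions $u^n(t)$, $\na\Psi^n(t)$, $c_i^n(t)$ and $T^n(t)$ converge a.e. in $\Om$. By Fatou's lemma this bound passes to the limit, and so does \eqref{Tdecay}. The $L^1$ decay of $c_i-\bar c_i$ follows from the Csisz\'ar-Kullback-Pinsker inequality
\[
\|c_i-\bar c_i\|_1^2\le2\|c_i\|_1\int_\Om c_i\log\frac{c_i}{\bar c_i}\,dx.\qedhere
\]
\end{proof}

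\section{Unbounded Temperatures}\label{sec:unbounded}

In a hot region the electric field has little effect on the ions, so the two species spread at their own rates. We show that the resulting charge separation is incompatible with \eqref{class}.

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
Let $c_0$ be the common initial concentration. Then $\Psi_0=0$ and
\begin{equation}\label{mass}
\int_{|x|<r}c_0\,dx=\ell(r)^{-2},\qquad0<r\le1 .
\end{equation}
Also $|c_0\log c_0|\le C|x|^{-3}\ell(|x|)^{-2}$, which is integrable. The assertions about $T_0$ are immediate. A rotation-invariant field in $V$ is radial and has zero flux through spheres, so it vanishes. It thus suffices to exclude a finite-energy weak solution with $u\equiv0$. Suppose that one exists. Below $r\to0$, we write $\ell=\ell(r)$, and constants do not depend on $r$.

\step{Step 1. A lower bound of $T$.} Testing \eqref{weak-T} with Neumann eigenfunctions shows that $T(t)=e^{\kappa t\Delta}T_0$. Let $\Theta=\ell(2\sqrt r)^5$. On $\{|x|<2\sqrt r\}$, compare $e^{\kappa t\Delta}\min(T_0,\Theta)\le T$ with the caloric polynomial
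\[
\Theta\Big(1-\frac{|x|^2+6\kappa t}{4r}\Big).
\]
For small $r$ the maximum principle gives
\begin{equation}\label{hot}
T\ge\frac\Theta2\ge\frac{\ell^5}C\qquad\text{for }|x|\le\sqrt r,\quad0<t\le r^2 .
\end{equation}

\step{Step 2. Comparison with free diffusion.} Let $\chi(x)=e^{-|x|^2/r^2}$. For $0\le t\le r^2$ put
\[
\Gamma_i(x,t)=\Big(\frac{r^2}{h_i(t)}\Big)^{3/2}e^{-|x|^2/h_i(t)},\qquad h_i(t)=r^2+4D_i(r^2-t).
\]
Then $\pa_t\Gamma_i+D_i\Delta\Gamma_i=0$, $\Gamma_i(r^2)=\chi$, and $|\na\Gamma_i|\le Cr^{-1}e^{-|x|^2/(Cr^2)}$.

By \eqref{weak-c}, $c_i$ has a representative in $C([0,\cT];(H^3)')$, and its mass is $1$. Using $\Gamma_i$ as a test function on $[0,r^2]$, we get
\[
\langle c_i(r^2),\chi\rangle=\langle c_0,\Gamma_i(0)\rangle-D_i\int_0^{r^2}\!\!\int_{\pa\Om}c_i\pn\Gamma_i\,dS\,dt-D_iz_i\int_0^{r^2}\!\!\int_\Om\frac{c_i}T\na\Psi\cdot\na\Gamma_i\,dx\,dt .
\]
The boundary term is $O(e^{-1/(Cr)})$, because $c_i\in L^1W^{1,1}$. For the last term we split $\Om$ at $|x|=\sqrt r$, using \eqref{hot} inside and $T\ge1$ outside. This gives
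\[
\int_0^{r^2}\!\!\int_\Om\frac{c_i}T|\na\Gamma_i|^2dx\,dt\le C\big(\ell^{-5}+e^{-1/(Cr)}\big).
\]
Since $\sqrt{c_i/T}\,\na\Psi\in L^2L^2$, the Cauchy-Schwarz inequality shows that the last term is $O(\ell^{-5/2})$.

For the first term, note that $e^{-|x|^2/h_i(0)}$ is $1-o(1)$ on $\{|x|<r/\ell\}$ and at most $e^{-\ell^2/C}$ on $\{|x|>r\ell\}$. By \eqref{mass}, both balls $\{|x|<r/\ell\}$ and $\{|x|<r\ell\}$ carry the mass $(1+o(1))\ell^{-2}$. Altogether,
\[
\langle c_i(r^2),\chi\rangle=\big((1+4D_i)^{-3/2}+o(1)\big)\ell^{-2}.
\]

\step{Step 3. The contradiction.} Since $D_1\ne D_2$, subtraction gives $|\langle\rho(r^2),\chi\rangle|\ge\ell^{-2}/C$ for small $r$. On the other hand, \eqref{poisson} and $\Psi\in L^\infty H^1$ imply
\[
|\langle\rho(t),\chi\rangle|\le C\|\na\chi\|_2\le Cr^{1/2}
\]
for a.e. $t$, and hence for all $t$ by continuity. These two bounds are incompatible as $r\to0$.
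\end{proof}

\begin{rem}
For these data, the construction in Appendix \ref{sec:app} can be carried out with $u\equiv0$ and radial $c_i$, since $\rho\na\Psi$ is then a gradient. If the resulting approximations satisfied \eqref{uniform}, Section \ref{sec:existence} would produce a solution excluded by Theorem \ref{thm:unbounded}. So for $d>1$, Proposition \ref{prop:uniform} is false if $T_+<\infty$ is replaced by $T_0\in H^1\cap L^p$ with $p<\infty$, however large $\nu$ and $\kappa$ are. The theorem does not exclude solutions that break the symmetry.
\end{rem}

\section{Concluding Remarks}\label{sec:conclusion}

The NPB system has large-data global weak solutions under any of (H1)--(H3), both with and without boundaries. With periodic or insulating conditions, these solutions relax exponentially for all values of the mean concentrations. Equal and different diffusivities behave differently: an integrable temperature suffices for the energy estimate in the first case, and no finite $L^p$ norm suffices in the second.

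We have not settled existence for bounded $T_0$ when neither (H2) nor (H3) holds. By \eqref{triangle}, condition (H2) is necessary for the weights in Lemma \ref{lem:form} to exist when $T_+<\infty$, but we do not claim that it is necessary for existence of solutions. Dirichlet conditions for the potential, and the long-time dynamics in the Robin case, also remain open.

\appendix
\section{Solvability of the Regularized NPB System}\label{sec:app}

We prove Proposition \ref{prop:approx}. Here $n$ and $\eta$ are fixed, and constants may depend on them. We use Schaefer's theorem: a continuous compact map $\mathcal M$ of a Banach space into itself has a fixed point if the solutions of $x=s\mathcal M(x)$, $0\le s\le1$, form a bounded set.

\subsection{The fixed-point map}
Let $\mathcal X=C([0,n];V_n)\times L^2((0,n)\times\Om)^N$. Given $(v,\tilde c)\in\mathcal X$, we define $\mathcal M(v,\tilde c)=(u,c)$ in four steps.
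\begin{enumerate}
\item Let $T$ solve the temperature equation with drift $v$ and datum $T_0^n$. By \cite{LSU} it is a strong solution with bounded gradient, and $T_-\le T\le\max T_0^n$.
\item Let $\tilde\Psi$ solve \eqref{poisson} with charge $\sum_iz_i\tilde c_i$, from which the spatial mean is subtracted if $\tau=0$. Then $\|\na\tilde\Psi(t)\|_2\le C(1+\|\tilde c(t)\|_2)$.
\item Let $c_i$ be the variational solution, with datum $c_i^n(0)$, of the linear problem
\[
\langle\pa_tc_i,\phi\rangle-\langle c_iv,\na\phi\rangle+D_i\langle\na c_i,\na\phi\rangle=-D_iz_i\langle T^{-1}f(\tilde c_i)\na\tilde\Psi,\na\phi\rangle,\qquad\phi\in H^1 .
\]
Since $0\le f\le1/\eta$, it exists and is unique in $\mathcal W=L^2(0,n;H^1)\cap H^1(0,n;(H^1)')\subset C([0,n];L^2)$. Its mean is conserved.
\item Compute $\rho$, $\Psi$ and $b$ from $c$ and $T$, and let $u$ solve the finite-dimensional velocity equation in \eqref{reg}. The force is continuous in time with values in $L^1$, and $\langle u\cdot\na u,u\rangle=0$. So $u$ exists on $[0,n]$.
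\end{enumerate}

\subsection{Compactness and continuity}
The map $\mathcal M$ sends bounded sets into bounded subsets of $C^1([0,n];V_n)\times\mathcal W^N$. It is therefore compact, by the Arzel\`a-Ascoli and Aubin-Lions theorems.

Suppose $(v_k,\tilde c_k)\to(v,\tilde c)$ in $\mathcal X$. Then $T_k\to T$ in $C([0,n];L^2)$ by the energy estimate. The factors $T_k^{-1}f(\tilde c_{k,i})$ are uniformly bounded and converge in measure, while $\na\tilde\Psi_k$ converges in $L^2L^2$. Hence the sources in (3) converge in $L^2L^2$, and $c_k\to c$ in $C([0,n];L^2)$. The forces then converge in $C([0,n];L^1)$, so $u_k\to u$ uniformly. Thus $\mathcal M$ is continuous.

\subsection{Existence and nonnegativity}
Let $(v,\tilde c)=s(u,c)$ with $0\le s\le1$ and $(u,c)=\mathcal M(v,\tilde c)$. Taking $\phi=c_i$ in (3) removes the advection term and gives
\[
\frac d{dt}\|c\|_2^2\le C\|\na\tilde\Psi\|_2^2\le C(1+\|c\|_2^2).
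\]
So $c$ is bounded in $L^\infty L^2$, independently of $s$ and $v$. The force is then bounded in $L^\infty L^1$. Since all norms on $V_n$ are equivalent, the kinetic energy identity bounds $u$. Schaefer's theorem now provides a fixed point, which solves \eqref{reg}.

Finally, take $\phi=\min(c_i,0)$ in (3). The right-hand side vanishes, because $f(c_i)=0$ where $c_i\le0$. Hence $\|\min(c_i,0)\|_2$ is nonincreasing. It is zero initially, so $c_i\ge0$. \qed

\end{document}
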